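# Discrete flow categories determine the homeomorphism type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nanda, Tamaki and Tanaka proved that the flow category of an acyclic matching on a finite regular CW complex $X$ has classifying space homotopy equivalent to $X$. We prove that if $X$ is a closed PL manifold, the classifying space of their reduced flow category is *homeomorphic* to $X$. This holds for every acyclic matching and in every dimension, and the category even determines $X$ up to PL homeomorphism. For any finite simplicial complex, the classifying space is a CW complex with one $k$-cell for each critical $k$-cell, and every acyclic matching is Morse–Smale in Nanda's sense. The homeomorphism theorem fails for a non-PL triangulation of $S^5$.

## 1. Introduction

Let $X$ be a finite regular CW complex with face poset $P$, and let $\mu$ be an acyclic matching on $X$. For a poset-enriched category $\mathcal C$, let $B^2\mathcal C$ be the classifying space of the topological category obtained by realizing each morphism poset.

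### Known results

- Nanda, Tamaki and K. Tanaka [NTT] constructed the flow category $C=C(\mu)$ and the reduced flow category $\overline C=\overline C(\mu)$, whose objects are the critical cells. They proved $B^2C\simeq B^2\overline C\simeq X$.
- Nanda [Na] constructed another flow category $\mathcal F$ by localization and proved $B^2\mathcal F\simeq X$. He proposed calling $\mu$ *Morse–Smale* if every nonempty $|\mathcal F(c,c')|$ is a manifold of dimension $\dim c-\dim c'-1$.
- Hem [He] proved that for simplicial $X$ the posets $\mathcal F(c,c')^{\mathrm{op}}$ are face posets of regular CW complexes. Bleau [Bl] constructed one-dimensional moduli manifolds of flow lines between critical cells whose dimensions differ by two.
- [NTT] asks for a cell decomposition of the classifying space indexed by the critical cells. Tamaki and H. L. Tanaka [TT] gave a "stellar" stratification with this index set. Its strata are open cones, which are not shown to be cells.

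These results recover only the homotopy type of $X$. In the smooth theory of Cohen, Jones and Segal [CJS], the classifying space is homeomorphic to the manifold when the flow is Morse–Smale. See Calle and Liu [CL] for the history of that theorem and for the non-transverse case. We prove its discrete counterpart, with no transversality assumption.

### New results

Identify $X$ with the order complex $|P|$, which gives $X$ a PL structure. Call $X$ *PL regular* if $|P_{<x}|$ is a PL sphere for every cell $x$. Simplicial, cubical and polytopal complexes are PL regular, as are all regular CW complexes of dimension at most $4$. So is $X$ whenever $|P|$ is a closed PL manifold, because $|P_{<x}|$ is the link of a maximal chain of $P_{\ge x}$.

**Theorem A.** *Suppose $|P|$ is a closed PL manifold. For every acyclic matching:*

1. *$B^2\overline C$ and $B^2\mathcal F$ are homeomorphic to $X$.*
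2. *The poset $\operatorname{Str}\overline C$ of strings of composable non-identity morphisms (§2) has order complex PL homeomorphic to $X$. Thus the abstract poset-enriched category $\overline C$ determines $X$ up to PL homeomorphism.*

**Theorem B.** *Suppose $X$ is PL regular, and let $\mathcal C$ be $\overline C$ or $\mathcal F$.*

1. *There is a continuous surjection $q:X\to B^2\mathcal C$ whose point inverses are collapsible subpolyhedra of $X$.*
2. *$B^2\mathcal C$ has a CW structure with exactly one $k$-cell for each critical $k$-cell. The open cell of $c$ consists of the points whose string starts at $c$.*
3. *For $c\ne c'$, the space $|\mathcal F(c,c')|$ is empty or a compact PL manifold of dimension $\dim c-\dim c'-1$, with boundary*
$$\bigcup_{b\neq c,c'}|\mathcal F(c,b)|\times|\mathcal F(b,c')|.$$
*In this sense every acyclic matching is Morse–Smale.*

**Theorem C.** *For every finite regular CW complex $X$, the spaces $B^2C$, $B^2\overline C$ and $B^2\mathcal F$ are simple homotopy equivalent to $X$.*

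Theorem C sharpens the main theorem of [NTT] under its original hypotheses. We do not use that theorem in the proofs. Section 8 shows that Theorem A(1) fails for topological manifolds, for manifolds with boundary, and for the unreduced category $C$. We make no claim about Theorem B for complexes that are not PL regular.

The proof uses the poset $K$ of zigzag paths that pass through at least one critical cell and have both ends free. It plays the role of the stable subdivision in [NTT]. We show that $|K|\cong X$. Forgetting the two free ends and reducing what remains then gives a map with collapsible point inverses. On a closed PL manifold, classical theorems turn such a map into a homeomorphism.

## 2. Conventions and quoted results

All posets are finite. We identify $|A\times A'|$ with $|A|\times|A'|$ by the canonical PL homeomorphism. If two subposets $A,A'$ are both down-sets or both up-sets, then $|A\cup A'|=|A|\cup|A'|$. The empty set is the $(-1)$-sphere, and collapsible spaces are nonempty. Write $\bar x=P_{\le x}$ and $\partial x=P_{<x}$.

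**Blocks.** A *block* is a singleton $\{c\}$ with $c$ critical, or a matched pair $\{d,u\}$ with $u=\mu(d)$. We call $d$ the *lower* and $u$ the *upper* cell. By acyclicity, the blocks can be numbered $\beta_1,\dots,\beta_\ell$ so that each $\beta_1\cup\dots\cup\beta_t$ is a down-set [Ko, Ch. 11]. The *height* of $x\in\beta_t$ is $h(x)=t$. Thus $y\le x$ implies $h(y)\le h(x)$.

**Classifying spaces.** We direct morphisms along the flow, so non-identity morphisms strictly lower height. This is opposite to the convention of [NTT], which does not affect $B^2$.

For a nonempty set $S=\{c_0,\dots,c_k\}$ of critical cells, listed by decreasing height, put
$$\mathcal C_S=\mathcal C(c_0,c_1)\times\dots\times\mathcal C(c_{k-1},c_k).$$
This is a point if $k=0$. For $S\subseteq S'$, composing and discarding morphisms gives an order-preserving map $\mathcal C_{S'}\to\mathcal C_S$, written $m\mapsto m|_S$. Let $\Delta^S$ be the simplex with vertex set $S$. Then
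$$B^2\mathcal C=\Big(\coprod_S|\mathcal C_S|\times\Delta^S\Big)\Big/\sim, \tag{2.1}$$
where $(m,\lambda)\sim(m|_S,\lambda)$ for $m\in|\mathcal C_{S'}|$ and $\lambda\in\Delta^S\subseteq\Delta^{S'}$. Each point has a unique representative with $\lambda$ interior to its simplex. The space $B^2\mathcal C$ is compact and is the realization of the diagonal of a bisimplicial set. It is therefore triangulable [FP, §4.6], and we regard it as a compact polyhedron.

The poset $\operatorname{Str}\mathcal C$ consists of the pairs $(S,m)$ with $m\in\mathcal C_S$, ordered by
$$(S,m)\le(S',m')\iff S\subseteq S'\text{ and }m\le m'|_S.$$

**Standard PL facts** [RS]. We use the following without further comment.

- The link of a point in a product is the join of the links. A join of PL spheres and balls is a PL sphere if all factors are spheres, and a PL ball otherwise.
- A collapsible compact PL manifold is a PL ball (Whitehead).
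- The closure of the complement of a PL $n$-ball in a PL $n$-sphere is a PL $n$-ball (Newman).
- A PL homeomorphism between boundaries of PL balls extends to the balls (Alexander).

**Quoted theorems.**

**(T1)** If $f:A\to A'$ is order-preserving and every $|f^{-1}(A'_{\le a})|$ is contractible, then $|f|$ is a simple homotopy equivalence [Ba].

**(T2)** Suppose the point inverses of a continuous map of compact polyhedra are contractible compact polyhedra. Then the map is a homotopy equivalence over every open subset of the target [La], and is a simple homotopy equivalence [Ch].

**(T3)** Suppose the link of every point of a compact polyhedron has the homology of $S^{n-1}$ and, if $n\ge3$, is simply connected. Then the polyhedron is a closed topological $n$-manifold. This is classical for $n\le3$, follows from Perelman's theorem [MT] for $n=4$, and is due to Edwards and Cannon [Ed, Ca] for $n\ge5$.

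**(T4)** Suppose every point inverse of a continuous surjection between closed topological $n$-manifolds has arbitrarily small $n$-ball neighbourhoods. Then the map is a uniform limit of homeomorphisms. This is elementary for $n\le1$; see [Yo] for $n=2$, [Ar] for $n=3$, [Qu] for $n=4$, and [Si] for $n\ge5$.

**(T5)** If a PL map from a closed PL manifold $M$ onto a compact polyhedron $Y$ has collapsible point inverses, then $Y$ is PL homeomorphic to $M$ (M. Cohen [Co]).

## 3. Words

A *letter* is an ordered pair $[e,f]$ of cells in the same block. Call $e$ its *entrance* and $f$ its *exit*. The *critical letter* $[c,c]$ is written $c$.

Let $\Lambda_t$ consist of the letters of $\beta_t$ and a symbol $\varnothing$. For a critical block, order it by $\varnothing<c$. For a matched block, put
$$\varnothing,\ [d,u]\quad<\quad[u,u],\ [d,d]\quad<\quad[u,d],$$
where elements on the same level are incomparable. Thus $|\Lambda_t|$ is an interval or the cone on a quadrilateral.

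Write an element $w=(w_t)$ of the product poset $\prod_t\Lambda_t$ by listing its letters in order of decreasing height:
$$w=[e_1,f_1]\cdots[e_k,f_k].$$
Call $w$ a *word* if $f_i>e_{i+1}$ for $1\le i<k$. The empty word is allowed. Let $W$ be the poset of words. For nonempty $w$, put $\iota(w)=e_1$.

For critical cells $c,c'$ with $h(c)>h(c')$, define
$$
\begin{aligned}
W(c,c')&=\{w: cwc'\text{ is a word}\},\\
D(c)&=\{w: cw\text{ is a word}\},\\
A(c)&=\{w: wc\text{ is a word}\}.
\end{aligned}
$$
We also write $D(c)=W(c,\hat0)$. Here $\hat0$ is a formal cell below all others, of dimension $-1$ and height $0$. For $w\in W(x,y)$, put $f_0=x$ and $e_{k+1}=y$.

**Lemma 3.1.**

1. *$W$, $W(x,y)$ and $A(c)$ are down-sets of $\prod_t\Lambda_t$. The map $\iota$ is order-preserving on nonempty words.*
2. *For $w\in W(x,y)$,*
$$W(x,y)_{\ge w}\cong\prod_{i=0}^k\operatorname{Ch}(e_{i+1},f_i),$$
*where $\operatorname{Ch}(e,f)$ is the poset of chains, including the empty chain, in the open interval $(e,f)$.*

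*Proof.* (1) Going down a cover relation does one of three things. It deletes a letter $[z,z]$, changes an entrance from $u$ to $d$, or changes an exit from $d$ to $u$. Each move takes words to words and weakly lowers the first entrance, if one remains.

(2) Put $s(\varnothing)=s([d,u])=\emptyset$, $s([z,z])=\{z\}$ and $s([u,d])=\{u,d\}$. For each $a\in\Lambda_t$, the map $s$ is an isomorphism from $(\Lambda_t)_{\ge a}$ onto the subsets of $\beta_t$ containing $s(a)$.

Call a cell *available* if its height lies strictly between $h(y)$ and $h(x)$ and it belongs to no $s(w_t)$. The elements above $w$ in $\prod_{h(y)<t<h(x)}\Lambda_t$ are then indexed by the sets $Z$ of available cells. Denote them by $w+Z$. Explicitly:

- If $w_t=\varnothing$, adding one cell $z\in\beta_t$ inserts $[z,z]$, and adding both cells of a pair inserts $[u,d]$.
- If $w_t$ is a matched letter, $d$ is available exactly when the exit is $u$, and adding it changes the exit to $d$. Likewise $u$ is available exactly when the entrance is $d$, and adding it changes the entrance to $u$.

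Partition the available cells into gaps $0,\dots,k$. Gap $i$ contains the cells of height strictly between $h(e_{i+1})$ and $h(f_i)$. It also contains the partner of $f_i$ if $f_i$ is upper, and the partner of $e_{i+1}$ if $e_{i+1}$ is lower. In particular, it contains the whole interval $(e_{i+1},f_i)$.

List the cells of $Z$ in gap $i$ as $z_1,\dots,z_m$ by decreasing height, with $u$ before $d$. Then $w+Z\in W(x,y)$ if and only if
$$f_i>z_1>\dots>z_m>e_{i+1}\qquad\text{for every }i.$$
Indeed, the inequalities between different blocks are exactly the word conditions, and those within a block read $u>d$. This proves (2). ∎

**Words describe Nanda's category.** We have $\mathcal F(c,c')=W(c,c')$, with composition at $b$ given by $(w,w')\mapsto wbw'$; compare [He].

To check this, recall the definition in [Na]. The entrance path category is the free category on arrows $x\to z$, one for each relation $x>z$. Its order is generated, under composition, by the refinements $(x\to z)\le(x\to y\to z)$. One inverts the matched arrows $u\to d$, orders the result by refinement of representatives, and takes the full subcategory on the critical cells.

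The inverted arrows are pairwise disjoint. Hence a morphism $c\to c'$ is uniquely a sequence of unmatched arrows $f_i\to e_{i+1}$, with $e_i$ and $f_i$ in the same block. This is a word. A matched arrow has no refinement, and refining an unmatched arrow at $y$ replaces $w$ by $w+\{y\}$. By Lemma 3.1(2), the two orders agree.

**Proposition 3.2.** *If $X$ is PL regular, then $|W(x,y)|$ is empty or a compact PL manifold of dimension $\dim x-\dim y-1$. Its boundary is the order complex of the words containing a critical letter.*

*Proof.* Every open interval $(e,f)$ of $P\cup\{\hat0\}$ realizes to a PL sphere of dimension $\dim f-\dim e-2$. For $e=\hat0$ this is the hypothesis. Otherwise it is the link in $|\partial f|$ of a maximal chain of $\bar e$.

Put $V=W(x,y)$. The link of a vertex $w$ is $|V_{<w}|*|V_{>w}|$. By Lemma 3.1 and the formula for links in products, $|V_{>w}|$ is PL homeomorphic to the join of the spheres $|(e_{i+1},f_i)|$. Similarly, $|V_{<w}|$ is PL homeomorphic to a join with one factor for each letter:

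| letter | $[d,u]$ | $[u,u]$ or $[d,d]$ | $[u,d]$ | $c$ |
|---|---|---|---|---|
| factor | $S^{-1}$ | $S^0$ | $S^1$ | point |

The factor of $[e,f]$ has dimension $\dim e-\dim f$. So the link of $w$ is a PL sphere or ball, and its dimension plus one is
$$\sum_{i=0}^k(\dim f_i-\dim e_{i+1}-1)+\sum_{i=1}^k(\dim e_i-\dim f_i+1)=\dim x-\dim y-1.$$
This proves the first assertion.

Closed intervals in $V$ are Boolean lattices by Lemma 3.1(2). Hence the link of a simplex $w_0<\dots<w_m$ is the join of $|V_{<w_0}|$ with PL spheres. It is a ball exactly when $w_0$ contains a critical letter, that is, when every $w_j$ does. ∎

This proves **Theorem B(3)**.

## 4. Two collapsing lemmas

A *closure operator* on a poset is an order-preserving idempotent $\phi$ with $\phi\le\mathrm{id}$ or $\phi\ge\mathrm{id}$. The order complex then collapses simplicially onto that of the image [Ko, §13.2].

Call a poset *dismantlable* if it can be reduced to a point by repeatedly passing to the image of a closure operator. Products of dismantlable posets are dismantlable, and their order complexes collapse simplicially to a vertex.

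For a set $J$ of heights, say that $w$ is *supported on $J$* if $w_t=\varnothing$ for $t\notin J$. For a down-set $Q\subseteq P$, let $G(Q,J)$ be the poset of words supported on $J$ that are empty or satisfy $\iota(w)\in Q$. Let $A(c,J)$ be the poset of words in $A(c)$ supported on $J$.

**Lemma 4.1.** *The posets $G(Q,J)$ and $A(c,J)$ are dismantlable. In particular, so are $D(c)$ and $A(c)$.*

*Proof.* Induct on the size of $J$. For $J=\emptyset$, both posets consist of the empty word.

For $G(Q,J)$, let $t=\min J$. A letter of height $t$ is last in its word, so we may delete it or change its exit. If $\beta_t$ is critical, deletion is a decreasing closure operator with image $G(Q,J\setminus\{t\})$.

If $\beta_t$ is matched, first apply the increasing closure operator
$$[d,u]\mapsto[d,d],\qquad[u,u]\mapsto[u,d]$$
in coordinate $t$. On its image, that coordinate lies in the chain $\varnothing<[d,d]<[u,d]$. Deletion is now a decreasing closure operator with image $G(Q,J\setminus\{t\})$.

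For $A(c,J)$, take $t=\max J$. A letter of height $t$ is first in its word. Argue in the same way, using $[d,u]\mapsto[u,u]$ and $[d,d]\mapsto[u,d]$.

Finally, $D(c)=G(\partial c,J)$ and $A(c)=A(c,J)$ when $J$ is the set of all heights. ∎

**Lemma 4.2.** *Let $f:A\to A'$ be order-preserving. Suppose that:*

1. *every fibre $f^{-1}(b)$ is dismantlable;*
2. *whenever $b\le f(a')$, the set $\{a\le a':f(a)=b\}$ has a greatest element.*

*Then every point inverse of $|f|$ is a collapsible subpolyhedron.*

*Proof.* Let $p$ be interior to the simplex $b_0<\dots<b_m$. Its inverse image is a polytopal complex $Z(b_0,\dots,b_m)$ with cells $\sigma_0\times\dots\times\sigma_m$. Here $\sigma_i$ is a nonempty chain in $f^{-1}(b_i)$, and $\max\sigma_i<\min\sigma_{i+1}$.

We show by induction on $m$ that this complex collapses to a vertex by removing free pairs of cells. For $m=0$, use (1).

For $m>0$, put $Z'=Z(b_1,\dots,b_m)$. The cells lying over $\alpha=\sigma_1\times\dots\times\sigma_m\in Z'$ are the products $\sigma\times\alpha$ with $\sigma$ a simplex of
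$$T_\alpha=|\{a\in f^{-1}(b_0):a\le\min\sigma_1\}|.$$
By (2), $T_\alpha$ is a cone whose apex $g_\alpha$ is its greatest vertex.

If $\alpha$ is a face of $\alpha'$, then $T_{\alpha'}\subseteq T_\alpha$. Either they are equal, or $g_\alpha\notin T_{\alpha'}$ and
$$T_\alpha\searrow g_\alpha*T_{\alpha'}\searrow T_{\alpha'}.$$
Each of these steps collapses a cone onto a subcone, with apex $g_\alpha$ and $g_{\alpha'}$ respectively.

Now follow a collapse of $Z'$ to a vertex $v$. Each removal of a free pair $\alpha\subset\alpha'$ lifts in two steps. First perform the collapse $T_\alpha\searrow T_{\alpha'}$ on the cells over $\alpha$. This is allowed because the cells removed have no cofaces over $\alpha'$. Then remove the pairs $(\sigma\times\alpha,\sigma\times\alpha')$ for $\sigma\in T_{\alpha'}$, in order of decreasing dimension.

At the end only the cone $T_v\times v$ remains, and it collapses to a vertex. ∎

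## 5. Words through critical cells recover $X$

Let $K\subseteq W$ be the up-set of words containing at least one critical letter. For a down-set $Q\subseteq P$, put
$$K(Q)=\{w\in K:\iota(w)\in Q\}.$$
This is a down-set of $K$. The assignment $Q\mapsto|K(Q)|$ preserves unions and intersections.

**Proposition 5.1.**

1. *Every $|K(\bar x)|$ is contractible. Consequently $|\iota|:|K|\to X$ is a simple homotopy equivalence.*
2. *If $X$ is PL regular, then $|K(\bar x)|$ is a PL ball of dimension $\dim x$ with boundary $|K(\partial x)|$. Consequently $|K|$ is PL homeomorphic to $X$.*

*Proof.* Suppose the assertions about $K(\bar x)$ hold for all cells of a down-set $Q$. In case (1), (T1) shows that $|K(Q)|\to|Q|$ is a simple homotopy equivalence. In case (2), apply Alexander extension one cell at a time, in order of dimension. This gives a PL homeomorphism $|K(Q)|\to|Q|$ carrying $|K(Q')|$ onto $|Q'|$ for every down-set $Q'\subseteq Q$.

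It therefore suffices to prove the assertions about $K(\bar x)$. We induct on $t=h(x)$, and may use the preceding paragraph for down-sets of cells of height less than $t$.

*Case 1: $\beta_t=\{c\}$.* The words in $K(\bar c)$ are those of $K(\partial c)$ and the words $cw$ with $w\in D(c)$. So $K(\bar c)$ is the union of the up-sets $\Lambda_t\times K(\partial c)$ and $\{c\}\times D(c)$ in $\Lambda_t\times D(c)$. Hence
$$|K(\bar c)|=\big([0,1]\times|K(\partial c)|\big)\cup\big(\{1\}\times|D(c)|\big).$$
This deformation retracts onto $|D(c)|$, which is collapsible by Lemma 4.1.

In case (2), Proposition 3.2 shows that $|D(c)|$ is a PL manifold of dimension $\dim c$ with boundary $|K(\partial c)|$. Being collapsible, it is a ball. The displayed space is this ball with an external collar, and its boundary is $\{0\}\times|K(\partial c)|$, as required.

*Case 2: $\beta_t=\{d,u\}$.* Put
$$R=\partial u\setminus\{d\},\qquad Y=|K(R)|,\qquad Y'=|K(\partial d)|\subseteq Y.$$
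The set $R$ is a down-set of cells of height less than $t$. The space $|R|$ is a deformation retract of the sphere $|\partial u|$ minus the barycentre of $d$. So $|R|$ is contractible, and hence so is $Y$.

In case (2), Newman's theorem shows that $|R|$ is a PL ball with boundary $|\partial d|$. Hence $Y$ is a PL ball of dimension $\dim d$ with boundary $Y'$.

The space $\Omega=|\Lambda_t|$ is a $2$-disc. Its boundary is the union of the arcs
$$I_u=|(\Lambda_t)_{\le[u,u]}|,\qquad I_d=|(\Lambda_t)_{\le[d,d]}|,$$
both with endpoints $\varnothing$ and $[d,u]$.

A word in $K(\bar u)$ has the form $aw$ with $a\in\Lambda_t$ and $w\in K(R)$. The only further condition is that $w\in K(\partial d)$ when $a$ has exit $d$. Sorting by first entrance and taking unions of down-sets, we obtain, inside $\Omega\times Y$,
$$
\begin{aligned}
|K(\bar d)|&=(I_d\times Y')\cup(\{[d,u]\}\times Y),\\
|K(\partial u)|&=(I_d\times Y')\cup(\partial I_d\times Y),\\
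|K(\bar u)|&=(\Omega\times Y')\cup(I_u\times Y).
\end{aligned}
$$
The first and third spaces deformation retract onto copies of $Y$. This proves (1).

In case (2), the first space is $Y$ with an external collar. It is a ball with boundary $\{\varnothing\}\times Y'=|K(\partial d)|$. The third space is the closure of the complement of the ball $I_d\times Y$ in the sphere $\partial(\Omega\times Y)$. It is therefore a ball of dimension $\dim u$ with boundary $\partial(I_d\times Y)=|K(\partial u)|$. ∎

## 6. The reduction functor

We first recall the categories of [NTT] in our notation. A *flow path* from $c$ to $c'$ is a word
$$\gamma=[e_1,u_1]\cdots[e_k,u_k]\in W(c,c')$$
whose exits are all upper cells. As in [NTT], where the Morse function strictly decreases from $u_i$ to $e_{i+1}$, no matched pair is repeated. The path is *reduced* if $e_{i+1}\not<d_i$ for every $i$, where $d_i=\mu^{-1}(u_i)$.

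Let $\gamma'$ be another flow path from $c$ to $c'$, of length $k'$. Then $\gamma\preceq\gamma'$ means that there is a strictly increasing, endpoint-preserving map $\varphi:\{0,\dots,k+1\}\to\{0,\dots,k'+1\}$ such that
$$u_j=u'_{\varphi(j)}\quad(1\le j\le k),\qquad e_j\le e'_p\quad\text{whenever }\varphi(j-1)<p\le\varphi(j).$$
In general this is not the order induced from $W$.

The category $C$ has all flow paths as morphisms, with concatenation as composition. The reduction $r$ deletes letters with $e_{i+1}<d_i$ until none remain. The category $\overline C$ has the reduced paths as morphisms, with composition $(\gamma,\delta)\mapsto r(\gamma\delta)$.

**The scan.** Let $b_t=\min\beta_t$. For $w\in W(c,c')$, define $\pi(w)$ and cells $z_t=z_t(w)$ as follows. Start with $z_{h(c')}=c'$, and treat the heights $h(c')<t<h(c)$ in increasing order. Call $t$ *free* if $z_{t-1}<b_t$.

- If $t$ is free or $w_t=\varnothing$, put $\pi(w)_t=\varnothing$ and $z_t=z_{t-1}$.
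- Otherwise *keep* the letter: put $\pi(w)_t=w_t$, and let $z_t$ be its entrance.

Induction along the word shows that
$$w_t=[e,f]\quad\Longrightarrow\quad z_{t-1}<f\ \text{ and }\ z_t\le e. \tag{6.1}$$
Similarly, the last $z_t$ is less than $c$. A kept letter therefore has exit different from $b_t$, so its exit is upper. In particular, critical letters are never kept.

It follows that $\pi(w)$ is a reduced flow path, that $z_t(\pi w)=z_t(w)$, and that $\pi$ fixes reduced flow paths.

Deleting a letter that is not kept does not change the scan. By (6.1), a letter of a flow path with $e_{i+1}<d_i$ is not kept. Hence $\pi=r$ on flow paths.

For reduced paths we have
$$\gamma\preceq\gamma'\iff z_t(\gamma)\le z_t(\gamma')\text{ for all }t. \tag{6.2}$$
To see this, note that $z_t(\gamma)$ is the first of $e_1,\dots,e_{k+1}$ with height at most $t$. Given $\varphi$, the pairs $(z_t(\gamma),z_t(\gamma'))$ are exactly the pairs $(e_j,e'_p)$ in the definition of $\preceq$. Conversely, suppose the inequalities hold. If $z_t(\gamma)\in\beta_t$, then $z_t(\gamma')\in\beta_t$ by monotonicity of height. So every block of $\gamma$ occurs in $\gamma'$, and this defines $\varphi$.

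**Proposition 6.1.** *The maps $\pi$ form a functor of poset-enriched categories $\mathcal F\to\overline C$. Each map $\pi:\mathcal F(c,c')\to\overline C(c,c')$ satisfies both hypotheses of Lemma 4.2.*

*Proof.* *Monotonicity.* Let $w\le w'$ and assume $z_{t-1}\le z'_{t-1}$. We show that $z_t\le z'_t$. Note that a height which is free for $w'$ is free for $w$.

If $w_t$ is kept, then so is $w'_t$, and the entrance of $w_t$ is at most that of $w'_t$. If neither is kept, there is nothing to prove.

Suppose only $w'_t=[e',u]$ is kept. If $w_t\ne\varnothing$, then $t$ is free for $w$, so $z_t<d\le e'$. If $w_t=\varnothing$, then $w_t\le w'_t$ forces $e'=u$, and (6.1) gives $z_t\le z'_{t-1}<u$. By (6.2), $\pi$ is order-preserving.

*Composition.* We must show that $\pi(wbw')=\pi(\pi(w)\pi(w'))$. Both scans first produce $\pi(w')$ and reach the same cell $z<b$. The first scan does not keep $b$.

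Compare the scan of $w$ started from $z$ with the scan of $w$ started from $b$. By the induction just given, the cells of the former stay at most those of the latter. So every letter dropped in forming $\pi(w)$ is also dropped in the scan from $z$. Deleting these letters beforehand changes nothing, which proves the identity.

*Fibres.* For reduced $\gamma$ and $w\in W(c,c')$, induction on $t$ gives
$$\pi(w)=\gamma\iff w_t=\gamma_t\text{ for every }t\text{ that is not free for }\gamma. \tag{6.3}$$
Write $\gamma=[e_1,u_1]\cdots[e_k,u_k]$ and $u_0=c$. Its free heights form the sets
$$J_i=\{t:h(e_{i+1})<t<h(u_i),\ e_{i+1}<b_t\},\qquad 0\le i\le k.$$
So the fibre consists of the words
$$v_0[e_1,u_1]v_1\cdots[e_k,u_k]v_k\in W(c,c')$$
with $v_i$ supported on $J_i$. Every exit in $v_i$ automatically exceeds $e_{i+1}$. Hence
$$\pi^{-1}(\gamma)\cong\prod_{i=0}^kG(\partial u_i,J_i), \tag{6.4}$$
which is dismantlable by Lemma 4.1.

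*Greatest elements.* Let $\gamma\preceq\gamma'=\pi(w')$. Define $w_t=w'_t$ if $t$ is free for $\gamma$, and $w_t=\gamma_t$ otherwise. We claim that $w\le w'$.

Suppose $t$ is not free for $\gamma$. By (6.2) it is not free for $\gamma'$, so $w'_t=\gamma'_t$. There are two cases.

- If $\gamma_t=[e,u]$, then $\gamma'_t=[e',u]$ with $e\le e'$, so $\gamma_t\le\gamma'_t$.
- If $\gamma_t=\varnothing$, we only need to exclude $\gamma'_t=[d,u]$. That would give $z_{t-1}(\gamma)=z_t(\gamma)\le d$. The inequality is strict because the heights differ, so $t$ would be free for $\gamma$.

This proves the claim. By Lemma 3.1(1), $w\in W(c,c')$. By (6.3), it is the greatest element of $\pi^{-1}(\gamma)$ below $w'$. ∎

## 7. Proofs of the theorems

Let $\mathcal C$ be $\overline C$ or $\mathcal F$. In the second case, let $\pi$ denote the identity functor.

### The map to the classifying space

For $S=\{c_0,\dots,c_k\}$, let $W_S$ be the up-set of words containing all the letters of $S$. Cutting at these letters gives
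$$W_S=A(c_0)\times\mathcal F_S\times D(c_k).$$
Define $\pi_S:W_S\to\mathcal C_S$ by forgetting the outer factors and applying $\pi$. Since $\pi$ is a functor,
$$\pi_S(w)=\pi_{S'}(w)|_S\qquad(S\subseteq S',\ w\in W_{S'}). \tag{7.1}$$

Because $W$ is a down-set,
$$|W|=\bigcup_{w\in W}\prod_t|(\Lambda_t)_{\le w_t}|\ \subseteq\ \prod_t|\Lambda_t|.$$
Each critical cell $c$ gives a coordinate $s_c\in[0,1]=|\{\varnothing<c\}|$. The formula shows that changing a nonzero $s_c$ keeps a point in $|W|$. Moreover, $|W_S|$ is cut out by the equations $s_c=1$ for $c\in S$, and $|K|$ is cut out by $\max_cs_c=1$.

Let $\square^S$ be the set of vectors $\tau$ indexed by the critical cells, with entries in $[0,1]$, vanishing outside $S$ and satisfying $\max_c\tau_c=1$. Normalization $\tau\mapsto\tau/\sum_c\tau_c$ is a homeomorphism $\square^S\to\Delta^S$. Put
$$E=\bigcup_S|W_S|\times\square^S.$$
Replace each coordinate $s_c$ by the pair
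$$s_c^\flat=\min(1,2s_c),\qquad\tau_c=\max(0,2s_c-1). \tag{7.2}$$
This gives a PL homeomorphism $|K|\to E$, with inverse $s_c=(s_c^\flat+\tau_c)/2$.

On $|W_S|\times\square^S$ define
$$q(p,\tau)=\Big(|\pi_S|(p),\ \tau\big/\textstyle\sum_c\tau_c\Big).$$
By (2.1) and (7.1), these formulas define a continuous map $q:E\to B^2\mathcal C$.

Take a point $(m_1,\dots,m_k;\lambda)$ of $B^2\mathcal C$ with $\lambda$ interior to $\Delta^S$. Its inverse image is
$$|A(c_0)|\times\prod_{i=1}^k|\pi|^{-1}(m_i)\times|D(c_k)|\times\{\tau\}, \tag{7.3}$$
where $\tau$ corresponds to $\lambda$. Every factor is collapsible, by Lemmas 4.1 and 4.2 and Proposition 6.1. So (7.3) is a collapsible subpolyhedron of $E$.

**Proof of Theorem B(1).** Compose $q$ with the PL homeomorphisms $X\cong|K|\cong E$ given by Proposition 5.1(2) and (7.2). ∎

**Proof of Theorem C.** For $\overline C$ and $\mathcal F$, combine Proposition 5.1(1) with (T2) applied to $q$.

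For $C$, recall from [NTT] that $r:C\to\overline C$ is a functor and a decreasing closure operator on each morphism poset. The relation $r\preceq\mathrm{id}$ gives a homotopy from $|r|$ to the identity. Since $r^2=r$, this homotopy preserves each point inverse of $|r|$ and contracts it. By (2.1), the point inverses of $B^2r$ are products of these contractible polyhedra. So (T2) applies to $B^2r$. ∎

### Passing to homeomorphisms

The next lemma is a standard application of the theory of cell-like maps.

**Lemma 7.1.** *Let $M$ be a closed PL $n$-manifold and $Y$ a compact polyhedron. Let $q:M\to Y$ be a continuous map whose point inverses are collapsible subpolyhedra. Then $q$ is a uniform limit of homeomorphisms.*

*Proof.* Let $y\in Y$ and $Z=q^{-1}(y)$. Any regular neighbourhood $N$ of $Z$ is a PL ball, and $N\setminus Z\simeq\partial N=S^{n-1}$. By (T2) and excision,
$$H_*(Y,Y\setminus y)\cong H_*(M,M\setminus Z)\cong H_*(N,\partial N).$$
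So the link of $y$ has the homology of $S^{n-1}$.

Choose concentric open cone neighbourhoods $U'\subseteq U$ of $y$ and a regular neighbourhood $N$ such that
$$q^{-1}(U')\subseteq N\subseteq q^{-1}(U).$$
By (T2), the inclusion $q^{-1}(U'\setminus y)\subseteq q^{-1}(U\setminus y)$ is a homotopy equivalence, and both spaces have the homotopy type of the link of $y$. The inclusion factors through $N\setminus Z$. Hence the link is simply connected when $n\ge3$.

By (T3), $Y$ is a closed $n$-manifold. Since $N$ can be chosen arbitrarily small, (T4) applies. ∎

**Proof of Theorem A(1).** Apply Lemma 7.1 to the map of Theorem B(1). ∎

**Proof of Theorem B(2).** For a critical cell $c$, put
$$L_c=\Big(\coprod_S|\mathcal C_{\{c\}\cup S}|\times\Delta^S\Big)\Big/\sim.$$
Here $S$ ranges over the nonempty sets of critical cells of height less than $h(c)$, and the identifications are as in (2.1). This is the realization of the simplicial space of strings $c\to c_0\to\dots\to c_k$ with $c_0\ne c$. Like $B^2\mathcal C$, it is a compact polyhedron.

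Apply (7.2) to the down-set $D(c)$ in place of $W$. This identifies $|K(\partial c)|$ with
$$\bigcup_S|D(c)\cap W_S|\times\square^S,\qquad\text{where }D(c)\cap W_S=\mathcal F_{\{c\}\cup S}\times D(c_k).$$
Forgetting $D(c_k)$ and applying $\pi$ gives a map $|K(\partial c)|\to L_c$. Its point inverses are collapsible subpolyhedra, as in (7.3).

Its domain is a PL sphere of dimension $\dim c-1$ by Proposition 5.1(2). By Lemma 7.1, $L_c\cong S^{\dim c-1}$. Thus the cone on $L_c$ is a ball of dimension $\dim c$. When $\dim c=0$, both spheres are empty and the cone is a point.

Since $\Delta^{\{c\}\cup S}$ is the cone on $\Delta^S$, there is a canonical map
$$\Phi_c:\operatorname{cone}(L_c)\to B^2\mathcal C.$$
By uniqueness of representatives in (2.1), it maps the open cone bijectively onto the set of points whose string starts at $c$. These sets partition $B^2\mathcal C$.

The map $\Phi_c$ sends $L_c$ into the sets belonging to cells $c_0\ne c$ with $\mathcal C(c,c_0)\ne\emptyset$. Such cells have $\dim c_0<\dim c$ by Proposition 3.2. Since $B^2\mathcal C$ is compact Hausdorff, the $\Phi_c$ are characteristic maps of a CW structure. ∎

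**Proof of Theorem A(2).** Define
$$\rho:K\to\operatorname{Str}\overline C,\qquad\rho(w)=(S,\pi_S(w)),$$
where $S$ is the set of all critical letters of $w$. By (7.1), $\rho$ is order-preserving. We check the hypotheses of Lemma 4.2.

Let $J$ be the set of heights of matched blocks. The fibre over $(S,m)$ is the product of $A(c_0,J)$, $G(\partial c_k,J)$, and the factors in (6.4) for the entries of $m$, with each $J_i$ replaced by $J_i\cap J$. It is dismantlable by Lemma 4.1.

Next suppose $(S,m)\le\rho(w')$. Then $w'\in W_S$ and $m\le\pi_S(w')$. Apply Proposition 6.1 to each middle factor of $w'$, keeping the outer factors. This gives a greatest $w''\le w'$ in $W_S$ with $\pi_S(w'')=m$.

Delete from $w''$ the critical letters outside $S$. This does not change $\pi_S$, because the scan never keeps them. The result is the greatest element of $\rho^{-1}(S,m)$ below $w'$.

Thus the simplicial map $|\rho|$ has collapsible point inverses. Its domain is PL homeomorphic to the closed PL manifold $X$. By (T5), so is its target. ∎

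## 8. The hypotheses of Theorem A are needed

**Boundary.** A simplex has an acyclic matching with a single critical vertex. The classifying space is then a point.

**Reduction.** On the boundary of the simplex $0123$, match each nonempty proper face $\sigma$ of $123$ with $0\sigma$. The critical cells are $123$ and $0$. The poset $C(123,0)$ contains the chain
$$[1,01]\ \prec\ [12,012][1,01]\ \prec\ [12,012][01,01].$$
So $B^2C$, which is the suspension of $|C(123,0)|$, has dimension at least $3$. It is not homeomorphic to $S^2$.

**The PL condition.** Every triangulation of a closed manifold of dimension at most $4$ is a PL manifold, using Perelman's theorem in dimension $4$. In those dimensions Theorem A therefore covers every regular CW decomposition of a closed manifold. This fails in dimension $5$, by a construction in the style of the double suspension examples [Ed].

**Proposition 8.1.** *There is a simplicial complex $X$ homeomorphic to $S^5$, with a matching consisting of one pair, such that $B^2\overline C$ is not homeomorphic to $X$.*

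*Proof.* Let $H$ be the Poincaré homology sphere minus the interior of a PL ball. Put $V=H\times[0,1]$ and $U=V\times[0,1]$. Then $U$ is a compact acyclic PL $5$-manifold with nontrivial fundamental group.

Its boundary is the union of two copies $V_1,V_2$ of $V$, meeting in the homology $3$-sphere $\Sigma=\partial V$. The maps $\pi_1\Sigma\to\pi_1V_i$ and $\pi_1\partial U\to\pi_1U$ are onto.

Triangulate $U$ with $V_1$ and $V_2$ as subcomplexes. Take a new edge $\epsilon=v_1v_2$ and put
$$N=(v_1*V_1)\cup(\epsilon*\Sigma)\cup(v_2*V_2),\qquad X=U\cup N.$$
The complex $N$ collapses onto $\epsilon*\Sigma$, so it is contractible. Hence $X\simeq U/\partial U$, which is simply connected and has the homology of $S^5$.

We check the links.

- At a vertex of $\partial U\setminus\Sigma$, the link in $N$ is a cone on a PL $3$-sphere. At a vertex of $\Sigma$, it has the form $(v_1*Q_1)\cup(\epsilon*S^2)\cup(v_2*Q_2)$, where $Q_1,Q_2$ are $3$-balls with common boundary $S^2$. In both cases it is a PL $4$-ball bounded by the link in $\partial U$. So $X$ is a PL manifold away from the closed edge $\epsilon$.
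- At an interior point of $\epsilon$, the link is the suspension of $\Sigma$. At $v_i$, it is $V_i$ with $\Sigma$ coned off. These links are simply connected and have the homology of $S^4$.

By (T3), $X$ is a topological manifold. By the topological Poincaré conjecture in dimension $5$ [Ne], it is homeomorphic to $S^5$.

Match $v_1$ with $\epsilon$, and nothing else. Shrinking the coordinate $\lambda_{v_2}$ to zero in (2.1) deformation retracts $B^2\overline C\setminus\{v_2\}$ onto the classifying space of the full subcategory on
$$P'=P\setminus\{v_1,v_2,\epsilon\}.$$
A flow path that uses the matched pair must end at $v_2$. So this subcategory is just the poset $P'$. Therefore
$$B^2\overline C\setminus\{v_2\}\ \simeq\ |P'|\ \simeq\ X\setminus|\bar\epsilon|\ \simeq\ U.$$
This space is not simply connected, whereas $S^5$ minus a point is contractible. ∎
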